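\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb F}
\def\Fb{\overline{\mathbb F}}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\ve{\varepsilon}
\def\half{\tfrac12}

\begin{document}
\title{\bf The tridiagonal pairs over an arbitrary field:\\ classification, shape, and zigzag basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A tridiagonal pair consists of two diagonalizable linear maps that together act irreducibly, each being block tridiagonal on the eigenspaces of the other. Ito, Nomura and Terwilliger classified the sharp tridiagonal pairs by proving the $\mu$-conjecture. We strengthen their results in three ways, with no restriction on the field or the eigenvalues. First, we remove the hypothesis of sharpness. Second, we realize every sharp pair, over the algebraic closure, on an explicit tensor product, and we compute the dimensions $\rho_i$ of the eigenspaces from the classifying data. The answer has the form $\sum_i\rho_it^i=\rho_0\prod_j(1+t+\cdots+t^{\ell_j})$, which proves a conjecture of Ito, Tanabe and Terwilliger in every characteristic. Third, we prove the zigzag basis conjecture of Ito, Nomura and Terwilliger, which contains the $\mu$-conjecture as a special case.
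\end{abstract}

\section{Tridiagonal pairs}

In what follows $\F$ is any field and $\Fb$ is its algebraic closure.

\begin{definition}\cite{ITT}
Let $V$ be a nonzero finite-dimensional vector space over $\F$. A {\it tridiagonal pair} ({\it TD pair}) on $V$ is an ordered pair of diagonalizable maps $A,A^*$ with the following properties.
\begin{enumerate}
\item[(i)] The eigenspaces of $A$ can be listed as $V_0,\dots,V_d$ so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$.
\item[(ii)] The eigenspaces of $A^*$ can be listed as $V^*_0,\dots,V^*_{d'}$ so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$.
\item[(iii)] Only $0$ and $V$ are invariant under both maps.
\end{enumerate}
A term whose index is out of range is zero.
\end{definition}

One has $d=d'$ and $\dim V_i=\dim V_i^*$ \cite{ITT}. These dimensions $\rho_0,\dots,\rho_d$ form the {\it shape}, and the pair is {\it sharp} if $\rho_0=1$. Ito, Nomura and Terwilliger \cite{INT} classified the sharp pairs by their eigenvalues and a further sequence $\zeta_0,\dots,\zeta_d$. Their theorem leaves out the nonsharp pairs, and it does not give the shape, or even the dimension, of the pair with given parameters. Their paper ends with a conjectured basis for an algebra $\tilde T$, which would generalize their main tool, the $\mu$-conjecture.

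Here is what was known. Ito, Tanabe and Terwilliger conjectured that over an algebraically closed field $\sum\rho_it^i$ is a product of factors $1+t+\cdots+t^\ell$ \cite[Section 13]{ITT}. The bound $\rho_i\le\rho_0\binom di$ holds in general \cite{NTshape}. The eigenvalues involve a scalar $\beta=q^2+q^{-2}$. Over $\mathbb C$, with $q$ not a root of unity, Ito and Terwilliger \cite{aug} constructed all TD pairs as tensor products and so obtained the product formula. Krawtchouk type in characteristic $0$ is treated in \cite{Ha,Kr}, and the shape $(1,2,\dots,2,1)$ with $\beta=2$ in \cite{IS}. The note \cite{Ito} announces a tensor product construction of all TD pairs over $\mathbb C$. It defers the details to a later paper, which we have not located; the statement over $\mathbb C$ should nevertheless be credited to \cite{Ito}. Nonsharp pairs were related to sharp ones in \cite{sharpen}. We know of no earlier proof of the product formula over a general field, or of the conjecture on $\tilde T$.

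In the present paper we settle all three questions. The nonsharp classification is a short deduction from \cite{INT,sharpen}, and the real work concerns the other two. We attach a multiset of $d$ roots to $\zeta$, and build from the roots a module of dimension $2^d$. Grouping the roots into strings gives a submodule, which we prove to be simple. The construction is uniform in $\beta$ and in the characteristic, and it covers roots of unity and $\beta=-2$. Specializing the same modules gives the basis of $\tilde T$.

Several ideas are borrowed. The modules are modeled on those of \cite{aug}, and the roots are those of a variant of the Drinfel'd polynomial of \cite{drin}. Strings come from the representation theory of quantum affine algebras \cite{CP}. The leading-term argument of Section 8 is patterned on the one used for Yangians \cite{Mo}. Passing from generic to arbitrary eigenvalues by the vanishing of minors is the method of \cite{INT}.

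Section 2 collects the results that we quote, and Section 3 states the new ones.

\section{Tridiagonal systems}

A {\it TD system} $\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E_i^*\}_{i=0}^d)$ is a TD pair together with the projections onto its eigenspaces, ordered as in Definition 1.1. Let $\theta_i,\theta_i^*$ be the corresponding eigenvalues. By \cite[Theorem 11.1]{ITT} the sequence $p=(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ is {\it feasible}. This means that the $\theta_i$ are distinct, the $\theta_i^*$ are distinct, and all the quotients
\begin{equation}\label{eq:feas}
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad
\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}\qquad(2\le i\le d-1)
\end{equation}
have the same value. By \cite[Theorem 4.6, Corollary 5.7]{ITT} there is a {\it split decomposition} $V=U_0\oplus\cdots\oplus U_d$ with
\[
\dim U_i=\rho_i,\qquad (A-\theta_i)U_i\subseteq U_{i+1},\qquad (A^*-\theta^*_i)U_i\subseteq U_{i-1}.
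\]
Put $\tau_i(x)=\prod_{j<i}(x-\theta_j)$ and $\eta_i(x)=\prod_{j>d-i}(x-\theta_j)$, and define $\eta_i^*$ likewise from the $\theta_j^*$. For sharp $\Phi$ the {\it split sequence} $\zeta=\{\zeta_i\}_{i=0}^d$ is given by
\begin{equation}\label{eq:split}
(\theta_0^*-\theta_1^*)\cdots(\theta_0^*-\theta_i^*)\,E_0^*\tau_i(A)E_0^*=\zeta_iE_0^*.
\end{equation}

\begin{proposition}\label{prop:INT}{\rm\cite[Theorem 3.1]{INT}}
Let $p$ be feasible and $\zeta\in\F^{d+1}$. A sharp TD system over $\F$ with eigenvalues $p$ and split sequence $\zeta$ exists if and only if
\begin{equation}\label{eq:adm}
\zeta_0=1,\qquad\zeta_d\ne0,\qquad\sum_{i=0}^d\eta_{d-i}(\theta_0)\eta^*_{d-i}(\theta^*_0)\zeta_i\ne0 .
\end{equation}
It is then unique up to isomorphism.
\end{proposition}

\begin{proposition}\label{prop:sharpen}{\rm\cite[Theorem 4.12]{sharpen}}
Let $\Phi$ be a TD system and let $\mathcal A$ be the algebra generated by $A,A^*$. The center $Z$ of $\mathcal A$ is a field of degree $\rho_0$ over $\F$, isomorphic to $E_0^*\mathcal AE_0^*$. Viewed over $Z$, the system $\Phi$ is a sharp TD system.
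\end{proposition}

For feasible $p$, let $\tilde T$ be the unital $\F$-algebra with generators $\ve_i,\ve_i^*$ $(0\le i\le d)$ and the following relations: $\ve_i\ve_j=\delta_{ij}\ve_i$, $\ve^*_i\ve^*_j=\delta_{ij}\ve^*_i$, and
\[
\sum_{m}\theta_m^k\,\ve_i^*\ve_m\ve_j^*=0,\qquad\sum_{m}\theta_m^{*k}\,\ve_i\ve^*_m\ve_j=0\qquad(0\le k<|i-j|).
\]
Imposing also $\sum\ve_i=\sum\ve_i^*=1$ gives the algebra $T$. Write $e_i,e_i^*$ for its generators and put $a=\sum\theta_ie_i$. Every TD system with eigenvalues $p$ is a $T$-module.

\begin{proposition}\label{prop:gen}{\rm\cite[Theorem 2.6]{NTstr}}
The algebra $e_0^*Te_0^*$ is commutative and is generated by the elements $e_0^*\tau_i(a)e_0^*$ $(1\le i\le d)$.
\end{proposition}

A {\it word} in $\tilde T$ is a product of generators that are alternately starred and unstarred. Its {\it jumps} are the differences of consecutive indices. The word is {\it zigzag} if both of the following hold:
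\begin{itemize}
\item any two consecutive jumps have product $\le0$;
\item the absolute values of the jumps are all zero, or they start at a positive value, increase strictly to their maximum, and then decrease weakly.
\end{itemize}
This agrees with the definition in \cite{INT}, by \cite[Theorems 7.7, 7.9]{NTshape}. The empty word $1$ counts as zigzag.

\begin{proposition}\label{prop:span}{\rm\cite[Section 12]{INT}, \cite[Theorem 8.1]{NTshape}}
The space $\tilde T$ is the direct sum of the subspaces spanned by the words with a given length, first letter and last letter. Each summand is spanned by its zigzag words. The linear relations among its words are spanned by those obtained by multiplying the last two families of defining relations by words on both sides.
\end{proposition}

\section{Statement of results}

Fix a feasible $p$ over $\F$. Suppose $\zeta\in\Fb^{d+1}$ satisfies \eqref{eq:adm}. Take the sharp TD system over $\F(\zeta)$ given by Proposition \ref{prop:INT}, and let $\Phi_\zeta$ be the same system regarded over $\F$.

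\begin{theorem}\label{thm:class}
The map $\zeta\mapsto\Phi_\zeta$ induces a bijection between
\begin{enumerate}
\item[\rm(i)] the orbits of ${\rm Aut}(\Fb/\F)$ on the sequences $\zeta\in\Fb^{d+1}$ that satisfy \eqref{eq:adm};
\item[\rm(ii)] the isomorphism classes of TD systems over $\F$ with eigenvalues $p$.
\end{enumerate}
\end{theorem}

To state the shape of $\Phi_\zeta$ we need some notation. For $d\ge3$ let $\beta+1$ be the value of \eqref{eq:feas}. For $d\le2$ pick any $\beta\ne-2$ in $\F$. Let $\S$ be the space of functions $u:\Z\to\Fb$ with $u(x-1)+u(x+1)=\beta u(x)$. Extend $\theta_i,\theta_i^*$ to all $i\in\Z$ so that
\[
\delta(x)=\theta_{x+1}-\theta_x,\qquad\delta^*(x)=\theta^*_{x+1}-\theta^*_x
\]
lie in $\S$. Define
\[
[0]=0,\quad[1]=[2]=1,\quad[3]=\beta+1,\quad[k+2]=\beta[k]-[k-2],
\]
and put $[k]!=[1]\cdots[k]$. Choose $\omega:\Z\to\Fb$ with
\begin{equation}\label{eq:omega}
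\omega(m+2)-\omega(m)=\delta^*(1)\delta(m+d+1)-\delta^*(0)\delta(m+d).
\end{equation}
The right side $D(m)$ lies in $\S$, so $\gamma(t)=\omega(t-1)-\beta\omega(t)+\omega(t+1)$ has period $2$. Also
\[
\gamma(0)-\gamma(1)=(\beta+2)(\omega(1)-\omega(0))-D(-1)-D(0).
\]
If $\beta\ne-2$, we choose $\omega(0),\omega(1)$ so that $\gamma$ is constant. If $\beta=-2$, then $\gamma(0)-\gamma(1)=\pm(\theta_2-\theta_0)(\theta_2^*-\theta_0^*)\ne0$.

\begin{definition}
A {\it point} is an element of $\Fb$ marked with a parity. The value at $t$ of a function on $\Z$ is given the parity of $t$. For points $y,z$ of parities $s,t$ put
\[
\langle y,z\rangle=\begin{cases}y-z&\text{if }s=t,\\(\beta+2)(y-z)+\gamma(s)-\gamma(t)&\text{if }s\ne t.\end{cases}
\]
Write $y\sim z$ if $\langle y,z\rangle=0$.
\end{definition}

For $\beta\ne-2$, the relation $y\sim z$ says that the scalars agree. For $\beta=-2$, it says that the scalars and the parities agree. Multisets of points are always taken modulo $\sim$.

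\begin{definition}
A pair $r,l\in\S$ is {\it admissible} if there is a function $\Lambda:\Z\to\Fb$, called its {\it track}, such that
\begin{equation}\label{eq:track}
r(x)l(y)=\Lambda(x-y)-\omega(x+y)\qquad(x,y\in\Z).
\end{equation}
A {\it string} of length $\ell\geq1$ is a multiset $\{\Lambda(i+1),\dots,\Lambda(i+\ell)\}$, where $\Lambda$ is a track. Its {\it neighbors}, relative to this presentation, are $\Lambda(i)$ and $\Lambda(i+\ell+1)$.
\end{definition}

\begin{definition}\label{def:P}
For a point $z$ put
\[
P(z)=\sum_{k=0}^d\epsilon_k\frac{\zeta_k}{([k]!)^2}\prod_{m=1}^{d-k}\langle\omega(-m),z\rangle .
\]
Here $\epsilon_k=\beta+2$ if $k$ is odd and $z$ has the parity of $d+1$, and $\epsilon_k=1$ otherwise. We show in Lemma \ref{lem:roots} that $P(z)=\prod_{j=1}^d\langle\lambda_j,z\rangle$ for some points $\lambda_j$ of parity $j$. The multiset $\Omega=\{\lambda_1,\dots,\lambda_d\}$ consists of the {\it roots} of $\zeta$.
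\end{definition}

Every single point forms a string, by Lemma \ref{lem:two}.

\begin{theorem}\label{thm:shape}
Let $\zeta\in\Fb^{d+1}$ satisfy \eqref{eq:adm}. Remove from $\Omega$ a longest string contained in it, and repeat until nothing is left. Let $\ell_1,\dots,\ell_m$ be the lengths of the removed strings. Then the shape of $\Phi_\zeta$ satisfies
\[
\sum_{i=0}^d\rho_it^i=[\F(\zeta):\F]\,\prod_{j=1}^m(1+t+\cdots+t^{\ell_j}).
\]
Moreover, the sharp TD system over $\Fb$ with split sequence $\zeta$ is realized on a block module (Definition \ref{def:block}) whose blocks are these strings.
\end{theorem}

The last result is \cite[Conjecture 18.6]{INT}. Its restriction to the words that begin and end with $\ve_0^*$ is equivalent to the $\mu$-conjecture \cite[Sections 13, 16]{INT}.

\begin{theorem}\label{thm:zigzag}
For every field $\F$ and every feasible $p$, the zigzag words form a basis of $\tilde T$.
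\end{theorem}

Theorems \ref{thm:class} and \ref{thm:shape} are proved in Section 9, and Theorem \ref{thm:zigzag} in Section 10. In Sections 4--8 all vector spaces and algebras are over $\Fb$.

\section{The tracks}

Extend each $u\in\S$ to half-integers by $u(x+\half)=u(x)+u(x+1)$ for $x\in\Z$. Then $u(x-\half)+u(x+\half)=(\beta+2)u(x)$ for $x\in\Z$. For $u,v\in\S$, the scalar
\[
u\wedge v=u(x)v(x+1)-u(x+1)v(x)
\]
does not depend on $x\in\Z$.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item[\rm(i)] For $u\in\S$ and $x\in\Z$ we have $u(x)+\cdots+u(x+k-1)=[k]\,u(x+\frac{k-1}2)$. In particular $[k]\ne0$ for $1\le k\le d$.
\item[\rm(ii)] The expression $\delta^*(x)\delta(y+d)-\omega(x+y)$ depends only on $x-y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for $k\le3$. With the midpoint held fixed, the sums obey the same recurrence as $[k]$. For the last claim use $\theta_k-\theta_0=[k]\delta(\frac{k-1}2)$.

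(ii) Let $f(x,y)=\delta^*(x)\delta(y+d)$. The recurrence shows that $f(x+1,y+1)-f(x,y)$ is unchanged by $(x,y)\mapsto(x+1,y-1)$. By \eqref{eq:omega} it therefore equals $\omega(x+y+2)-\omega(x+y)$.
\end{proof}

\begin{lemma}\label{lem:track}
Let $(r,l)$ be admissible with track $\Lambda$.
\begin{enumerate}
\item[\rm(i)] $\Lambda(t-1)-\beta\Lambda(t)+\Lambda(t+1)=\gamma(t)$.
\item[\rm(ii)] If $x,y$ both lie in $\Z$ or both lie in $\Z+\half$, then $r(x)l(y)=\langle\Lambda(x-y),\omega(x+y)\rangle$.
\item[\rm(iii)] The pairs $(l,r)$ and $(r(x\pm1),l(y\mp1))$ are admissible, with tracks $\Lambda(-t)$ and $\Lambda(t\pm2)$. If $\beta\ne-2$, then $\Lambda(t\pm1)$ is also a track.
\item[\rm(iv)] If $l\ne0$, then $l$ is not identically zero on $\Z+\half$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the recurrence for $r$ to \eqref{eq:track}. For (ii) at half-integers, add four instances of \eqref{eq:track} and use (i). The first sentence of (iii) is immediate. For the second, apply (ii) to the pair $r(x\pm\half)$, $l(y\mp\half)/(\beta+2)$. Part (iv) is clear if $\beta\ne-2$. If $\beta=-2$, then (ii) gives $r(\half)l(\half)=\gamma(0)-\gamma(1)\ne0$.
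\end{proof}

\begin{lemma}\label{lem:two}
Given $j\in\Z$ and $\lambda\in\Fb$, there are either one or two tracks with $\Lambda(j)=\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a function satisfying Lemma \ref{lem:track}(i), with $\Lambda(j)=\lambda$. Then $\Lambda(x-y)-\omega(x+y)$ lies in $\S$ as a function of each variable. So it is a product if and only if its $2\times2$ minor on $\{0,1\}\times\{-j,1-j\}$ vanishes, that is,
\[
(\lambda-\omega(-j))(\lambda-\omega(2-j))=(\Lambda(j+1)-\omega(1-j))(\Lambda(j-1)-\omega(1-j)).
\]
Since $\Lambda(j-1)=\beta\lambda+\gamma(j)-\Lambda(j+1)$, this is an equation of degree exactly two for $\Lambda(j+1)$.
\end{proof}

\section{The roots}

For points $\lambda_1,\dots,\lambda_n$, with $\lambda_j$ of parity $j$, put
\[
\sigma_k=\sum_{j_1<\cdots<j_k}\ \prod_{i=1}^k\langle\lambda_{j_i},\omega(i-1-j_i)\rangle .
\]
These are a version of the factorial elementary symmetric functions.

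\begin{lemma}\label{lem:roots}
Let $\zeta\in\Fb^{d+1}$ with $\zeta_0=1$. Then $P$ factors as in Definition \ref{def:P}, and $\Omega$ is unique. Points $\lambda_1,\dots,\lambda_d$ of parities $1,\dots,d$ form $\Omega$ if and only if $\zeta_k=([k]!)^2\sigma_k$ for all $k$. In particular
\[
\zeta_d=([d]!)^2\prod_j\langle\lambda_j,\omega(-1)\rangle .
\]
\end{lemma}

\begin{proof}
We first show that for any such points
\begin{equation}\label{eq:newton}
\prod_{j=1}^d\langle\lambda_j,z\rangle=\sum_{k=0}^d\epsilon_k\sigma_k\prod_{m=1}^{d-k}\langle\omega(-m),z\rangle .
\end{equation}
Replace each bracket by an ordinary difference and each $\epsilon_k$ by $1$. The resulting identity holds for arbitrary scalars, by induction on $d$, using
\[
\lambda_d-z=(\lambda_d-\omega(k-d))+(\omega(k-d)-z).
\]
Now regard $\beta$ as an indeterminate, add $\gamma(s)/(\beta+2)$ to every point of parity $s$, and multiply by $(\beta+2)^N$, where $N$ counts the $j\le d$ whose parity differs from that of $z$. The expression $\sigma_k$ absorbs $\lfloor k/2\rfloor$ of these factors, and $\epsilon_k$ accounts for any that is left over. So \eqref{eq:newton} is a polynomial identity over $\Z$, and it holds for every $\beta$.

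Suppose $\beta\ne-2$ and $z$ has the parity of $d$. The products on the right of \eqref{eq:newton} have degrees $d,d-1,\dots,0$ in $z$. Thus $P$ has degree $d$ and determines $\zeta$.

Suppose $\beta=-2$. Then $P$ has degree $\lceil d/2\rceil$ on the odd points and $\lfloor d/2\rfloor$ on the even points. For $z$ of parity $d+1$ only the even $k$ contribute, and their terms have distinct degrees. For $z$ of parity $d$, the terms with odd $k$ have distinct degrees. So again $P$ determines $\zeta$.

In both cases the leading coefficients come from $k=0$ alone, and they agree with those on the left of \eqref{eq:newton}. Take the zeros of $P$ as the $\lambda_j$ and compare with \eqref{eq:newton}. All the claims follow.
\end{proof}

\section{The modules $M(c)$}

By a {\it graded module} we mean a finite-dimensional space $V=\bigoplus_{h\ge0}V_h$ with $\dim V_0=1$, together with maps $R,L$ of degrees $1,-1$. Submodules are graded subspaces invariant under $R$ and $L$. The {\it transpose} $V^t$ is the dual space with the maps $L^t,R^t$ in the roles of $R,L$.

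A product $w$ of equally many $R$'s and $L$'s acts on $V_0$ by a scalar $\chi_V(w)$. Take the submodule generated by $V_0$, and divide by its largest submodule with zero component in degree $0$. The quotient $\overline V$ is simple. It is determined up to isomorphism by $\chi_V$, because a homogeneous vector of the generated submodule vanishes in $\overline V$ exactly when every product of $R$'s and $L$'s that takes it to degree $0$ kills it.

\begin{definition}
A {\it chain} $c$ of length $n$ is a sequence of admissible pairs $(r_j,l_j)$, $1\le j\le n$, with tracks $\Lambda_j$. Its {\it roots} are the points $\lambda_j=\Lambda_j(j)$. Put $g_j(x)=l_j(x-j)$. The graded module $M(c)$ has a basis $v_J$ $(J\subseteq\{1,\dots,n\})$, with $v_J$ of degree $|J|$, and
\[
Rv_J=\sum_{j\notin J}r_j(J_j)\,v_{J\cup\{j\}},\qquad Lv_J=\sum_{j\in J}g_j(J_j)\,v_{J\setminus\{j\}}.
\]
Here $J_j$ is the number of elements of $J$ less than $j$.
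\end{definition}

Let $W$ be the module of the first $n-1$ pairs. Then $M(c)=W\otimes v_0\oplus W\otimes v_1$. For $w\in W_h$ write $\alpha_i=r_n(h+i)$ and $\alpha_i'=g_n(h+i)$. We have
\begin{align*}
R^k(w\otimes v_0)&=R^kw\otimes v_0+(\alpha_0+\cdots+\alpha_{k-1})R^{k-1}w\otimes v_1,&R(w\otimes v_1)&=Rw\otimes v_1,\\
L(w\otimes v_1)&=Lw\otimes v_1+\alpha_0'\,w\otimes v_0,&L(w\otimes v_0)&=Lw\otimes v_0 .
\end{align*}

\begin{lemma}\label{lem:values}
$\chi_{M(c)}(L^kR^k)=([k]!)^2\sigma_k$.
\end{lemma}

\begin{proof}
Take $h=0$ in the formulas above. Then $\chi_{M(c)}(L^kR^k)-\chi_W(L^kR^k)$ equals
\[
(\alpha_0+\cdots+\alpha_{k-1})(\alpha'_0+\cdots+\alpha'_{k-1})\,\chi_W(L^{k-1}R^{k-1}).
\]
By Lemmas \ref{lem:sum}(i) and \ref{lem:track}(ii), the product of the two sums is $[k]^2\langle\lambda_n,\omega(k-1-n)\rangle$. Now use induction on $n$.
\end{proof}

The next relation is the one found for TD pairs in \cite[Section 12]{ITT}.

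\begin{lemma}\label{lem:serre}
Let $G=R^3L-[3]R^2LR+[3]RLR^2-LR^3$. On $M(c)_h$ we have
\[
G=[3]\,\bigl(\omega(2h-n)-\omega(2h+2-n)\bigr)R^2.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Expand $G$ on $w\otimes v_1$ and $w\otimes v_0$, using $\alpha_{i-1}+\alpha_i+\alpha_{i+1}=[3]\alpha_i$ and the same rule for $\alpha'$. The terms in $R^3w\otimes v_0$ and $R^iLR^{2-i}w\otimes v_1$ cancel, leaving
\begin{align*}
G(w\otimes v_1)={}&\bigl(Gw+[3](\alpha_1\alpha'_0-\alpha_1\alpha'_1-\alpha_2\alpha'_1+\alpha_2\alpha'_2)R^2w\bigr)\otimes v_1,\\
G(w\otimes v_0)={}&\bigl(Gw+[3](\alpha_0\alpha'_1-\alpha_0\alpha'_0+\alpha_1\alpha'_1-\alpha_1\alpha'_2)R^2w\bigr)\otimes v_0\\
&+[3](\alpha_1\alpha'_1-\alpha_0\alpha'_0)(\alpha_0+\alpha_1)Rw\otimes v_1 .
\end{align*}
Put $m=2h-n$. By induction $Gw=[3](\omega(m+1)-\omega(m+3))R^2w$. By \eqref{eq:track},
\[
\alpha_i\alpha'_k=\Lambda_n(n+i-k)-\omega(m+i+k).
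\]
On substituting, the values of $\Lambda_n$ cancel. The two expressions become
\[
[3](\omega(m+2)-\omega(m+4))R^2(w\otimes v_1),\qquad[3](\omega(m)-\omega(m+2))R^2(w\otimes v_0),
\]
as required.
\end{proof}

\begin{definition}
A {\it rearrangement} of $c$ is a chain obtained as follows. Choose a permutation $\pi$ of $\{1,\dots,n\}$ that preserves parity. In position $\pi(j)$ put the pair obtained from $(r_j,l_j)$ by the swap and shifts of Lemma \ref{lem:track}(iii) that change $\Lambda_j(t)$ into $\Lambda_j(j\pm(t-\pi(j)))$. The sign may depend on $j$.
\end{definition}

A rearrangement has the same multiset of roots as $c$. The transpose $M(c)^t$ is the module of the rearrangement with pairs $(l_j(x-j),r_j(y+j))$.

\section{The action of $T$}

We now let the eigenvalues vary. Let $\mathcal B$ be the affine $7$-space with coordinates $\beta,\theta_0,\theta_1,\theta_2,\theta^*_0,\theta^*_1,\theta^*_2$. Each point of $\mathcal B$ gives sequences $\theta_i,\theta_i^*$ $(i\in\Z)$. For any finite range of $i$, there is a nonempty open subset of $\mathcal B$ on which $\beta\ne-2$ and each sequence has distinct terms in that range. To see this, take $\theta_i=\theta_i^*=\vartheta^i$ with $\vartheta$ of large order.

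By Lemma \ref{lem:sum}(ii), a pair $(r,l)$ is admissible if and only if
\[
f(x,y)=r(x)l(y)+\delta^*(x)\delta(y+d)
\]
depends only on $x-y$. This makes sense at every point of $\mathcal B$. Let $\mathcal X_N$ be the variety whose points consist of a point of $\mathcal B$ and $N$ admissible pairs.

\begin{lemma}\label{lem:dense}
Every irreducible component of $\mathcal X_N$ has dense image in $\mathcal B$.
\end{lemma}

\begin{proof}
A pair has four coordinates. Admissibility amounts to the two equations $f(0,0)=f(1,1)$ and $f(1,0)+f(0,1)=\beta f(0,0)$. So every component has dimension at least $7+2N$.

Fix a point of $\mathcal B$. The proof of Lemma \ref{lem:two} uses only the recurrences, so the tracks form a curve. The pairs with a given track form a set of dimension $1$, except for the track, if any, with $r(x)l(y)=0$ identically, where the dimension is $2$. So the fibers of $\mathcal X_N\to\mathcal B$ have dimension at most $2N$. The claim follows.
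\end{proof}

On a graded module with degrees at most $d$, define $A=R+\theta_h$ and $A^*=L+\theta_h^*$ on the component of degree $h$. These maps are diagonalizable. Let $E_i,E_i^*$ be their spectral projections. Call the module {\it split} if these projections make it a $T$-module.

\begin{proposition}\label{prop:T}
If $c$ has length $d$, then $M=M(c)$ is split.
\end{proposition}

\begin{proof}
We have $\sum_{i\ge h}E_iM=\sum_{i\ge h}M_i$, so $E_iA^*E_j=0$ for $i<j-1$. We show the same for $i>j+1$.

The recurrence provides scalars $\kappa,\varrho$ such that $Q(x,y)=x^2-\beta xy+y^2-\kappa(x+y)-\varrho$ satisfies $Q(x,\theta_j)=(x-\theta_{j-1})(x-\theta_{j+1})$ for all $j$. Let $C$ be the commutator of $A$ with
\[
A^2A^*-\beta AA^*A+A^*A^2-\kappa(AA^*+A^*A)-\varrho A^*.
\]
Then $E_iCE_j=(\theta_i-\theta_j)Q(\theta_i,\theta_j)E_iA^*E_j$, which vanishes unless $i\ge j+2$. Hence $CM_h\subseteq M_{h+2}+M_{h+3}$.

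On $M_h$, the part of $C$ of degree $3$ is
\[
(\theta_h^*-[3]\theta^*_{h+1}+[3]\theta^*_{h+2}-\theta^*_{h+3})R^3=0.
\]
The part of degree $2$ is
\[
G+[3]\bigl(\theta_h^*\delta(h)-\theta^*_{h+1}(\delta(h)+\delta(h+1))+\theta^*_{h+2}\delta(h+1)\bigr)R^2.
\]
The expression in parentheses is $\delta^*(h+1)\delta(h+1)-\delta^*(h)\delta(h)$. By Lemma \ref{lem:sum}(ii) this equals $\omega(2h+2-d)-\omega(2h-d)$. So $C=0$ by Lemma \ref{lem:serre}.

If $\theta_{-1},\dots,\theta_d$ are distinct, we conclude that $E_iA^*E_j=0$ for $i>j+1$. This is a closed condition on the open part of $\mathcal X_d$ where $\theta_0,\dots,\theta_d$ are distinct. By Lemma \ref{lem:dense} it holds on all of that part.

By Lemma \ref{lem:sum}(ii), the same $\omega$ satisfies \eqref{eq:omega} when $\theta$ and $\theta^*$ are exchanged. Applying the argument to $M^t$ gives $E_i^*AE_j^*=0$ for $|i-j|>1$. The relations of $T$ follow.
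\end{proof}

\begin{lemma}\label{lem:chi}
Let $V$ be split. Then \eqref{eq:split} holds with $\zeta_i=\chi_V(L^iR^i)$, and these scalars determine $\chi_V$.
\end{lemma}

\begin{proof}
We have $E_0^*V=V_0$ and $\tau_i(A)=R^i$ on $V_0$. For $v\in V_h$ we have $(\theta_0^*-\theta_h^*)E_0^*v=E_0^*Lv$. This gives \eqref{eq:split}.

Consider a product $w$ applied to $V_0$. Replace each $R$ by $A-\theta_h$ and each $L$ by $A^*-\theta_h^*$, where $h$ is the degree at which it acts. This shows that $\chi_V(w)$ is the eigenvalue on $V_0$ of an element of $e_0^*Te_0^*$ that does not depend on $V$. Now apply Proposition \ref{prop:gen}.
\end{proof}

\begin{proposition}\label{prop:rearr}
If $c'$ is a rearrangement of a chain $c$ of any length $n$, then $\chi_{M(c)}=\chi_{M(c')}$.
\end{proposition}

\begin{proof}
The rearrangement is defined by the same formulas on all of $\mathcal X_n$. So $\chi_{M(c)}(w)-\chi_{M(c')}(w)$ is a regular function on $\mathcal X_n$. By Lemma \ref{lem:dense} we may assume that $\beta\ne-2$ and that $(\{\theta_{i+d-n}\}_{i=0}^n;\{\theta_i^*\}_{i=0}^n)$ is feasible. Replacing $p$ by this sequence, and $d$ by $n$, does not change \eqref{eq:omega}. The two chains have the same roots. The claim now follows from Lemmas \ref{lem:roots}, \ref{lem:values}, \ref{lem:chi} and Proposition \ref{prop:T}.
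\end{proof}

\section{The block modules}

\begin{definition}\label{def:block}
Suppose the positions of a chain $c$ are divided into intervals, called {\it blocks}, on each of which the pair $(r_j,l_j)$ is constant. The roots of a block then form a string. The {\it block module} $B\subseteq M(c)$ consists of the vectors whose coefficient at $v_J$ depends only on the sizes of the intersections of $J$ with the blocks.
\end{definition}

Let the last block be $\{n+1,\dots,n+\ell\}$, with pair $(r,l)$ and track $\Lambda$. Let $W$ be the block module of the earlier blocks. Then $B=\bigoplus_{m=0}^\ell W\otimes v_m$, where $v_m$ is the sum over the $m$-subsets of the last block. For $w\in W_h$,
\begin{equation}\label{eq:block}
\begin{aligned}
R(w\otimes v_m)&=Rw\otimes v_m+a_m(h)\,w\otimes v_{m+1},&a_m(h)&=\sum_{i=0}^mr(h+i),\\
L(w\otimes v_m)&=Lw\otimes v_m+b_{m-1}(h)\,w\otimes v_{m-1},\quad&b_m(h)&=\sum_{i=1}^{\ell-m}l(h-n-i).
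\end{aligned}
\end{equation}
Here $v_{-1}=v_{\ell+1}=0$ and $a_{-1}=b_\ell=0$. By induction $B$ is a submodule, and $\chi_B=\chi_{M(c)}$. Its graded dimension is the product over the blocks of $1+t+\cdots+t^\ell$.

\begin{definition}
A chain with blocks is {\it separated} if the following hold:
\begin{enumerate}
\item[(i)] every block has length at most $d$;
\item[(ii)] no root is equivalent to $\omega(-1)$;
\item[(iii)] no root of a block is equivalent to a neighbor of an earlier block.
\end{enumerate}
\end{definition}

We will show that the block module of a separated chain is simple. The key step takes place in degree one.

\begin{lemma}\label{lem:one}
Let $W$ be the block module of a chain of length $n$. Let $(r',l')$ be admissible with track $\Lambda'$, and let $k\in\Z$. Assume that $\Lambda'(k)$ is equivalent neither to $\omega(-1)$ nor to a neighbor of a block. Put
\[
u_j(x)=l'\bigl(x-\tfrac{k+j+1}2\bigr),\qquad\nu=\sigma_1+\omega(-n)+\omega(1-n)-\Lambda'(k)-\Lambda'(k+1).
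\]
Then no $w\in W_1$ satisfies both
\begin{equation}\label{eq:one}
Lw=-u_n(0)v_\emptyset,\qquad LRw+u_n(1)Rv_\emptyset=\nu w .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:track}(ii),
\[
r'(\tfrac{k-1}2)\,u_0(0)=\langle\Lambda'(k),\omega(-1)\rangle\ne0.
\]
So $u_0(0)\ne0$, and every $u_j$ is a nonzero element of $\S$ by Lemma \ref{lem:track}(iv). Note that $u_{j+1}(x+1)=u_{j-1}(x)$, and that $u_j(x)+u_j(x+1)$ is a multiple of $u_{j-1}(x)$. Put
\[
D_j=\Lambda_j(j)+\Lambda_j(j+1)-\Lambda'(k)-\Lambda'(k+1).
\]

{\it Step 1. We show that}
\begin{equation}\label{eq:transfer}
D_ju_j+(r_j\wedge u_j)\,g_j=\langle\Lambda_j(j),\Lambda'(k+1)\rangle\,u_{j-1}.
\end{equation}
Let $e\in\Z$ and $u(x)=l'(x-e)$. Apply \eqref{eq:track} to the products $r_jg_j$ in
\[
(r_j\wedge u)g_j(x)=r_j(x)g_j(x)u(x+1)-r_j(x+1)g_j(x)u(x).
\]
Apply it also to the products $r'u$ in
\[
0=\bigl(r'(x-j+e)u(x)\bigr)u(x+1)-\bigl(r'(x-j+e)u(x+1)\bigr)u(x).
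\]
Subtracting removes $\omega$, and gives
\begin{align*}
(r_j\wedge u)g_j(x)={}&\bigl(\Lambda_j(j)-\Lambda'(2e-j)\bigr)u(x+1)\\
&-\bigl(\Lambda_j(j+1)-\Lambda'(2e-j-1)\bigr)u(x).
\end{align*}
If $k+j$ is odd, take $e=(k+j+1)/2$. Then $u=u_j$ and $u(x)+u(x+1)=u_{j-1}(x)$, and \eqref{eq:transfer} follows.

If $k+j$ is even, then $u_j(x)=u_{j-1}(x-1)+u_{j-1}(x)$. Add the formulas for $e=(k+j)/2$ and $e+1$. The left side of \eqref{eq:transfer} becomes $u_{j-1}$ times
\[
(\beta+2)\Lambda_j(j)+\Lambda'(k-1)-(\beta+1)\Lambda'(k)-\Lambda'(k+1)-\Lambda'(k+2).
\]
By Lemma \ref{lem:track}(i) this scalar is $\langle\Lambda_j(j),\Lambda'(k+1)\rangle$.

{\it Step 2. We rewrite \eqref{eq:one}.} Suppose that $w=\sum x_jv_{\{j\}}$ is a solution. Put
\[
\psi_j=u_n+\sum_{i>j}x_ig_i\in\S .
\]
The first equation says that $\psi_0(0)=0$. The coefficient of $v_{\{j\}}$ in $LRw$ is
\[
\sum_{i<j}g_i(0)\bigl(x_ir_j(1)+x_jr_i(0)\bigr)+\sum_{i>j}g_i(1)\bigl(x_jr_i(1)+x_ir_j(0)\bigr).
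\]
Using $\sum_{i<j}x_ig_i(0)=-\psi_j(0)-x_jg_j(0)$, the second equation becomes $r_j\wedge\psi_j=(\nu-m_j)x_j$, where
\[
m_j=\sum_{i<j}r_i(0)g_i(0)+\sum_{i>j}r_i(1)g_i(1)-r_j(1)g_j(0).
\]
By \eqref{eq:track} and telescoping,
\[
m_j=\sigma_1+\omega(-n)+\omega(1-n)-\Lambda_j(j)-\Lambda_j(j+1).
\]
Thus $r_j\wedge\psi_j=D_jx_j$. Combining this with \eqref{eq:transfer}, we find that
\begin{equation}\label{eq:step}
\psi_j=\xi u_j\quad\text{implies}\quad D_j\psi_{j-1}=\xi\,\langle\Lambda_j(j),\Lambda'(k+1)\rangle\,u_{j-1}.
\end{equation}

{\it Step 3. We cross one block.} Let $\{i+1,\dots,j\}$ be a block, with pair $(r,l)$ and track $\Lambda$. Assume that $\psi_j$ is a nonzero multiple of $u_j$. We show that $\psi_i$ is a nonzero multiple of $u_i$.

If $D_j=0$, then \eqref{eq:step} gives $\Lambda(j)\sim\Lambda'(k+1)$. Then $D_j=0$ gives $\Lambda(j+1)\sim\Lambda'(k)$, which is excluded. So $D_j\ne0$, and $\psi_{j-1}\in\Fb u_{j-1}$.

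On the block, $x_m$ is constant and $g_{m+1}(x+1)=g_m(x)$. Therefore
\[
\psi_{m-1}(x)=\psi_m(x)+\psi_m(x+1)-\psi_{m+1}(x+1)\qquad(i<m<j).
\]
By downward induction, $\psi_m\in\Fb u_m$ for $i\le m\le j$.

Suppose that $\psi_i=0$. Since $\psi_j\ne0$, we have $x_{i+1}\ne0$ and $l\ne0$. So $\psi_{i+1}=-x_{i+1}g_{i+1}\ne0$, and \eqref{eq:step} gives $\Lambda(i+1)\sim\Lambda'(k+1)$. Also $r\wedge\psi_{i+1}=D_{i+1}x_{i+1}$ gives
\[
D_{i+1}=-r\wedge g_{i+1}=\Lambda(i+2)-\Lambda(i).
\]
These two facts give $\Lambda(i)\sim\Lambda'(k)$, which is excluded. So $\psi_i\ne0$.

Starting from $\psi_n=u_n$ and crossing all the blocks, we find that $\psi_0$ is a nonzero multiple of $u_0$. This contradicts $\psi_0(0)=0\ne u_0(0)$.
\end{proof}

Call a nonzero homogeneous vector {\it extremal} if it is killed by $L$ and is an eigenvector of $LR$.

\begin{proposition}\label{prop:simple}
The block module $B$ of a separated chain is simple, and its extremal vectors have degree $0$.
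\end{proposition}

\begin{proof}
We use induction on the number of blocks, with the notation of \eqref{eq:block}. The claim is trivial for the empty chain, and we may assume it for $W$.

Let $x=\sum_{m\le s}w_m\otimes v_m$ be an extremal vector of $B$ of positive degree, with $w_s\ne0$. Let $h$ be the degree of $w_s$. From $Lx=0$ we get $Lw_s=0$ and $Lw_{s-1}=-b_{s-1}(h)w_s$. The $v_s$-component of $LRx$ is then
\[
LRw_s+\bigl(a_s(h)b_s(h)-a_{s-1}(h+1)b_{s-1}(h)\bigr)w_s .
\]
So $w_s$ is extremal in $W$. Hence $h=0$ and $s\ge1$, and we may take $w_s=v_\emptyset$. The last display gives the eigenvalue of $LR$ on $x$.

Put $w=w_{s-1}\in W_1$. Take the $v_{s-1}$-component of $LRx$ and use $Lw_{s-2}=-b_{s-2}(1)w$. We obtain
\[
Lw=-b_{s-1}(0)v_\emptyset,\qquad LRw+b_{s-1}(1)Rv_\emptyset=(\sigma_1+\Delta)w,
\]
where $\sigma_1$ refers to $W$ and
\[
\Delta=a_s(0)b_s(0)-a_{s-1}(1)\bigl(b_{s-1}(0)+b_{s-1}(1)\bigr)+a_{s-2}(2)b_{s-2}(1).
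\]
Put $s'=\ell-s+1$. Insert the sums from \eqref{eq:block}, cancel, and use \eqref{eq:track}:
\begin{align*}
\Delta&=r(0)\sum_{i=1}^{s'-1}l(-n-i)-r(1)\sum_{i=0}^{s'}l(-n-i)\\
&=\omega(-n)+\omega(1-n)-\Lambda(n+s')-\Lambda(n+s'+1).
\end{align*}
Take $(r',l')=(r,l)$ and $k=n+s'$ in Lemma \ref{lem:one}. The hypothesis holds because $\Lambda(k)$ is a root of the last block. By Lemma \ref{lem:sum} we have $b_{s-1}=[s']u_n$ and $[s']\ne0$. So $w/[s']$ solves \eqref{eq:one}, a contradiction.

Now consider $B^t$. The module $W^t$ is simple, and $\chi_{W^t}=\chi_W$ by Proposition \ref{prop:rearr}. Hence $W^t\cong W$, and $B^t$ is given by \eqref{eq:block} with $a$ and $b$ exchanged. An extremal vector of positive degree in $B^t$ leads to the same equations with $a$ and $b$ exchanged. This time
\begin{align*}
\Delta&=l(1-n)\sum_{i=1}^{s-1}r(i)-l(-n)\sum_{i=0}^sr(i)\\
&=\omega(-n)+\omega(1-n)-\Lambda(n+s)-\Lambda(n+s-1).
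\end{align*}
Take $(r',l')=(l,r)$ and $k=-n-s$. Then $\Lambda'(k)=\Lambda(n+s)$ is a root of the last block, and $a_{s-1}=[s]u_n$. Again Lemma \ref{lem:one} gives a contradiction.

The lowest component of a nonzero submodule contains an extremal vector. So every nonzero submodule of $B$ or $B^t$ contains the component of degree $0$. A nonzero proper submodule of $B$ would contain $B_0$, while its annihilator would contain $(B^t)_0$. This is impossible, so $B$ is simple.
\end{proof}

\section{The proof of Theorems \ref{thm:class} and \ref{thm:shape}}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\K=\F(\zeta)$, and let $V$ be the space underlying $\Phi_\zeta$. Let $N$ be a nonzero $\F$-subspace invariant under $A,A^*$. Then $\K N=V$, so $E_0^*N\ne0$. By \eqref{eq:split}, $E_0^*N$ is stable under multiplication by each $\zeta_i$, so it equals $E_0^*V$. The $T$-submodule generated by $E_0^*V$ is a $\K$-subspace, and hence is $V$. So $N=V$, and $\Phi_\zeta$ is a TD system over $\F$.

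Conversely, let $\Phi$ be a TD system over $\F$. It is sharp over the field $Z$ of Proposition \ref{prop:sharpen}. Let $\zeta$ be its split sequence over $Z$. By Proposition \ref{prop:gen} we have $E_0^*\mathcal AE_0^*=\F[\zeta]E_0^*$, so $Z=\F(\zeta)$. Embedding $Z$ in $\Fb$ and using Proposition \ref{prop:INT}, we get $\Phi\cong\Phi_\zeta$.

Conjugate sequences give isomorphic systems, by transport of structure. If $\Phi_\zeta\cong\Phi_{\zeta'}$, then \eqref{eq:split} shows that $\zeta$ and $\zeta'$ satisfy the same polynomial relations over $\F$. So they are conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The commutant of a sharp system over $\K=\F(\zeta)$ acts faithfully on the line $E_0^*V$, so it equals $\K$. The system therefore stays irreducible over $\Fb$. Restricting scalars from $\K$ to $\F$ multiplies all dimensions by $[\K:\F]$. So we may assume that $\F=\Fb$.

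The split decomposition makes $V$ a simple split graded module. Let $c$ be any chain of length $d$ whose roots form $\Omega$. By Lemmas \ref{lem:roots}, \ref{lem:values}, \ref{lem:chi} and Proposition \ref{prop:T}, we have $V\cong\overline{M(c)}$. It is therefore enough to find such a chain whose blocks are the removed strings $S_1,\dots,S_m$ and whose block module $B$ is simple. Then $V\cong B$ and $\rho_i=\dim B_i$.

Fix a presentation of each $S_j$. No neighbor of $S_j$ occurs in a later string, since otherwise $S_j$ could have been lengthened. No root is equivalent to $\omega(-1)$, since $\zeta_d\ne0$.

Suppose that $\beta\ne-2$. By Lemma \ref{lem:track}(iii) we can translate the tracks so that $S_1,\dots,S_m$ fill the positions $1,\dots,d$ in this order. This chain is separated, and Proposition \ref{prop:simple} applies.

Suppose that $\beta=-2$. Now we have only even translations and reflections. They carry a string of even length to any interval of that length. They carry a string of odd length to any interval of that length whose ends have the same parity as its own ends. Neither operation changes the neighbors.

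Place $S_1,\dots,S_m$ in this order, skipping one position whenever parity requires it. Fill the skipped positions, from left to right, with blocks of length one, which we call {\it spacers}. By Lemma \ref{lem:two} there are infinitely many tracks, and only finitely many take a given value at a given integer. So each spacer can be chosen with the following properties:
\begin{itemize}
\item its root avoids $\omega(-1)$ and the neighbors of the strings and of the earlier spacers;
\item its neighbors avoid $\Omega$.
\end{itemize}
The resulting chain $c''$ is separated, so its block module $B''$ is simple. Let $n$ be its length.

The multiset $\Omega$ has $\lceil d/2\rceil$ odd points and $\lfloor d/2\rfloor$ even points. So among the strings of odd length, those with odd ends outnumber those with even ends by $0$ or $1$. List these strings with the two kinds alternating, starting with odd ends, and follow them by the strings of even length. In this order the strings fill the positions $1,\dots,d$. They form a chain $c$, with block module $B$.

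A count of parities shows that the spacers can be moved by even translations to the positions $d+1,\dots,n$. This gives a rearrangement $c'$ of $c''$ that extends $c$. Its block module $B'$ has the same dimension as $B''$. By Proposition \ref{prop:rearr} we have $\overline{B'}\cong B''$, so $B'$ is simple. By \eqref{eq:block}, a nonzero proper submodule $N$ of $B$ would give a nonzero proper submodule $N\otimes(\Fb^2)^{\otimes(n-d)}$ of $B'$. Hence $B$ is simple.
\end{proof}

\section{The proof of Theorem \ref{thm:zigzag}}

For $n\ge1$, let $z(n,d)$ be the number of zigzag words of length $n$ that begin with an unstarred letter.

\begin{lemma}\label{lem:count}
We have $z(1,d)=d+1$ and $z(n,0)=1$. For $n\ge2$ and $d\ge1$,
\[
z(n,d)=z(n-1,d)+z(n-1,d-1)+z(n,d-1).
\]
\end{lemma}

\begin{proof}
There are $d+1$ words whose jumps are all zero. Any other zigzag word is specified by three independent choices:
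\begin{itemize}
\item its first largest jump, of size $e$, which can be placed in $2(d-e+1)$ ways;
\item the sizes of the earlier jumps, which form a subset of $\{1,\dots,e-1\}$;
\item the sizes of the later jumps, which form a multiset on $\{0,\dots,e\}$.
\end{itemize}
Every choice occurs, since all indices stay between the ends of the largest jump. Hence
\begin{align*}
\sum_{n,d}z(n,d)y^{n-1}t^d&=\frac1{(1-t)^2}\Bigl(\frac1{1-y}+\sum_{e\ge1}\frac{2y(1+y)^{e-1}t^e}{(1-y)^{e+1}}\Bigr)\\
&=\frac1{(1-t)(1-y-t-yt)} .
\end{align*}
The claims follow by comparing coefficients.
\end{proof}

Let $\Gamma$ be the infinite dihedral group, generated by involutions $s,s^*$. In its group algebra over $\mathbb C[y_1,\dots,y_n]$, consider the product with $n$ factors
\[
\Pi_n=(1+y_1s)(1+y_2s^*)(1+y_3s)\cdots .
\]
Let $\mathcal F_n\subseteq\mathbb C[y_1,\dots,y_n]$ be the span of the coefficients of $\Pi_n$. Let $\mathcal F_n^d$ be the span of the $d$-fold products of elements of $\mathcal F_n$.

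\begin{lemma}\label{lem:lower}
$\dim\mathcal F_n^d\ge z(n,d)$.
\end{lemma}

\begin{proof}
This is clear for $n=1$ and for $d=0$. Assume $n\ge2$ and $d\geq1$. The polynomials $f=y_1\cdots y_n$ and $g=y_1\cdots y_{n-1}$ lie in $\mathcal F_n$. Indeed, they are the coefficients of the group elements of lengths $n$ and $n-1$ that begin with $s$. Consider the subspaces
\[
f\mathcal F_n^{d-1}\ \subseteq\ f\mathcal F_n^{d-1}+g\mathcal F_n^{d-1}\ \subseteq\ \mathcal F_n^d .
\]
Setting $y_1=0$ kills the middle space and maps the last onto a copy of $\mathcal F_{n-1}^d$. Setting $y_n=0$ kills the first space and maps the middle one onto $g\mathcal F_{n-1}^{d-1}$. Therefore
\[
\dim\mathcal F_n^d\ge\dim\mathcal F_{n-1}^d+\dim\mathcal F_{n-1}^{d-1}+\dim\mathcal F_n^{d-1}.
\]
Now use induction and Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zigzag}]
Let $\tilde T_n$ be the span of the words of length $n\geq1$ that begin with an unstarred letter. By Proposition \ref{prop:span}, and the symmetry between starred and unstarred letters, it is enough to show that $\dim\tilde T_n\ge z(n,d)$.

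By the same proposition, $\dim\tilde T_n$ is $(d+1)^n$ minus the rank of a matrix whose entries are zero or powers of the eigenvalues. These entries are polynomials over $\Z$ in the coordinates of $\mathcal B$. We must show that the minors of size $(d+1)^n-z(n,d)+1$ vanish, and we show that they vanish as polynomials over $\Z$. For this it suffices to take $\F=\mathbb C$ and prove the inequality on a Zariski dense subset of $\mathcal B$.

Start at the point $\beta=2$, $\theta_i=\theta_i^*=i$. Here every pair of constant functions is admissible. For a chain of length $d$ made of such pairs, we have $M(c)=(\mathbb C^2)^{\otimes d}$, $A=\sum A_j$ and $A^*=\sum A_j^*$. The maps $A_j,A_j^*$ act on the $j$th factor as the idempotents
\[
\begin{pmatrix}0&0\\r_j&1\end{pmatrix},\qquad\begin{pmatrix}0&l_j\\0&1\end{pmatrix}.
\]
Let $\Gamma$ act on that factor by $s_j=1-2A_j$ and $s_j^*=1-2A_j^*$. The trace $2+4r_jl_j$ of $s_js_j^*$ is arbitrary. So, up to isomorphism, these representations include those in which $ss^*$ acts as ${\rm diag}(\xi,\xi^{-1})$ with $\xi\ne0,\pm1$ and $s$ is antidiagonal. The elements of $\Gamma$ are linearly independent on this family. Hence the matrix entries of $\Pi_n$ in all these representations span $\mathcal F_n$.

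Since $\bigotimes_j(1+ys_j)=\sum_i(1+y)^{d-i}(1-y)^iE_i$, and likewise with stars, the tensor product of the $d$ images of $\Pi_n$ equals
\[
\sum_{i_1,\dots,i_n}\ \prod_{k=1}^n(1+y_k)^{d-i_k}(1-y_k)^{i_k}\ E_{i_1}E^*_{i_2}E_{i_3}\cdots .
\]
As $c$ varies, the matrix entries of this operator span $\mathcal F_n^d$. The polynomial coefficients in the sum are linearly independent. By Lemma \ref{lem:lower}, there are chains $c_1,\dots,c_N$ such that the words $E_{i_1}E_{i_2}^*\cdots$ of length $n$ span a space of dimension at least $z(n,d)$ on $M(c_1)\oplus\cdots\oplus M(c_N)$.

This property, together with feasibility, defines a nonempty open subset of $\mathcal X_{Nd}$. Its image in $\mathcal B$ is dense by Lemma \ref{lem:dense}. At each point of the image, the direct sum is a $\tilde T$-module by Proposition \ref{prop:T}, so $\dim\tilde T_n\ge z(n,d)$ there.
\end{proof}

\section{Comments}

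The lengths $\ell_j$ in Theorem \ref{thm:shape} do not depend on any of the choices made, because the product formula determines them. The number of strings is $\rho_1/\rho_0$ for $d\ge1$. In particular, a sharp system has all $\rho_i=1$ exactly when its roots form a single string.

The tracks are easy to list in the familiar cases.
\begin{itemize}
\item Suppose $\beta=q^2+q^{-2}\ne\pm2$ and $\theta_i=\alpha+bq^{2i-d}+cq^{d-2i}$, and likewise for $\theta_i^*$. One may take
\[
\omega(m)=(q-q^{-1})^2(bb^*q^{2m+2}+cc^*q^{-2m-2}).
\]
The tracks are then $(q-q^{-1})^2(uq^{2t}+vq^{-2t})$ with $uv=bb^*cc^*$. Here $q$ may be a root of unity.
\item Suppose $\beta=2$ and the eigenvalues form arithmetic progressions. With $\omega=0$ the tracks are the constant functions. So the $\ell_j$ are the multiplicities of the roots.
\item Suppose $\beta=-2$ and the characteristic is not $2$. One may take $\omega(m)=\kappa(-1)^m(m+u_0)^2$ for suitable $\kappa\ne0$ and $u_0$. The tracks are then $\kappa(-1)^t(t+u)^2$ with $u\in\Fb$.
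\end{itemize}

The proof of Theorem \ref{thm:zigzag} uses neither Proposition \ref{prop:INT} nor the $q$-Racah case of the $\mu$-conjecture. It therefore also gives a new proof of the $\mu$-conjecture.

\end{document}
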